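# Homogeneous and Periodic Manifolds That No Uniform Graph Approximates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burago and Ivanov asked which complete Riemannian manifolds lie within finite Gromov-Hausdorff distance of a graph with bounded degrees and pinched edge lengths. It is shown here that this property can fail for homogeneous manifolds and for universal covers of closed manifolds. For every left-invariant metric on the four-dimensional group $\mathrm{Sol}^4_1$, the least additive error with which part of such a graph can match a ball of radius $r$ is at least of order $\log r$. This order is attained, and no manifold with Ricci curvature bounded below needs a larger error. In dimension three, the property fails for the universal cover of an arbitrarily small smooth perturbation of a closed Sol manifold. The proofs localize the Gromov-Hausdorff distance to balls and then change the coupling between the past and the future of a random graph geodesic.

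**Contents.** 1. Introduction. 2. The Local Error of Approximation. 3. Recoupling of Random Chains. 4. The Homogeneous Example. 5. The Periodic Example in Dimension Three. 6. Consequences and Connections to Other Notions.

## 1 Introduction

The problem and its history are recalled in Subsection 1.1. Subsection 1.2 describes the results and the idea behind them.

### 1.1 Introduction to Approximation by Uniform Graphs

**The Problem of Burago and Ivanov.** A connected graph with edge lengths is *uniform* if its degrees are bounded and its lengths are bounded away from $0$ and $\infty$. A metric space is *approximable* if it is at finite Gromov-Hausdorff distance from a uniform graph. Distances must then be reproduced up to a bounded additive error, which is much stronger than quasi-isometry.

Burago and Ivanov [4] proved that the Euclidean plane is approximable, and so is every Gromov hyperbolic geodesic space of bounded geometry. They asked which complete manifolds are approximable. They noted that counterexamples are easy to build if the curvature tends rapidly to $-\infty$, but they had none with bounded geometry. They also raised the problem for families of closed manifolds, with constants uniform over the family.

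**Related Work.** Approximation of the plane by graphs goes back to a question of Erdős; see Pach, Pollack and Spencer [10] and Benjamini [1]. Recent constructions for the plane are given in [5] and [11]. Obstructions are known when the graph is restricted. Benjamini [2] gives a logarithmic one for a class of planar graphs with unit edges. Davies, Hatzel and Hickingbotham [6] show that a quasi-isometry to a given graph cannot always be made additive by changing the edge lengths. In the present paper the graph is an arbitrary uniform graph, and it is not assumed to have any symmetry.

**Localization.** To metrize the pointed Gromov-Hausdorff topology, Khezeli [9] compares a ball of one space with a *subspace* of the other which contains a slightly smaller ball. The advantage over comparing two balls is that a correspondence can be restricted to such subspaces without any loss. A compactness argument then returns from balls to whole spaces. This comparison is used here to measure the error of approximation.

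### 1.2 Introduction to the New Results

Following [9], the *local error* $\mathrm{err}_\Delta(r)$ is the least distortion with which a ball of radius $r$ can be matched to a subspace of a uniform graph with parameter $\Delta$ (Definition 2.1). A space is approximable exactly when this error is bounded for some $\Delta$ (Theorem 2.3).

The main result concerns the solvable Lie group $G=\mathrm{Sol}^4_1$, which is one of the four-dimensional model geometries [13]. For every left-invariant Riemannian metric on $G$ and every $\Delta$, there is $c>0$ such that
$$\mathrm{err}_\Delta(r)\ge c\log r\qquad\text{for all large } r$$
(Theorem 4.1). So a homogeneous manifold need not be approximable. The bound is sharp: for large $\Delta$, every complete manifold with Ricci curvature bounded below has local error $O(\log r)$ (Theorem 2.4).

The second result is a closed three-manifold whose universal cover is not approximable (Theorem 5.1). Consequently, there are periodic examples in all dimensions $\ge3$ and homogeneous examples in all dimensions $\ge4$. There is also a family of locally isometric closed manifolds which is not uniformly approximable. No periodic or homogeneous example seems to have been known.

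Both proofs use one mechanism. The manifold contains vertical geodesics labeled by two real numbers $x$ and $y$. As such a geodesic rises, its position forgets the digits of $x$ one by one and reveals the digits of $y$. The geometry contains an interaction between forgotten digits and digits not yet revealed, and the vertices of a uniform graph are too few to keep track of it. Two graph geodesics through the same vertex can exchange their futures. This preserves their total length but changes the interaction, and the changes accumulate.

Section 2 studies the local error. Section 3 proves the exchange principle in an abstract form. It is applied to the two examples in Sections 4 and 5. Corollaries and related notions are collected in Section 6.

## 2 The Local Error of Approximation

This section defines the local error, relates it to approximability and bounds it from above.

### 2.1 Notations

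Let $[N]:=\{0,\dots,N-1\}$. The closed ball of radius $r$ around $o$ is $\overline B_r(o)$. Shannon entropy, with natural logarithms, is denoted by $H$.

A **correspondence** between two metric spaces is a relation which projects onto both. Its **distortion** is the supremum of $|d(p,p')-d(u,u')|$ over related pairs $(p,u)$ and $(p',u')$. The Gromov-Hausdorff distance $d_{GH}$ is half the infimum of the distortions [3, Theorem 7.3.25].

For $\Delta\ge2$, a connected graph $\Gamma$ is **$\Delta$-uniform** if its degrees are at most $\Delta$ and its edge lengths lie in $[1/\Delta,\Delta]$. It is identified with its vertex set, equipped with the path metric $d_\Gamma$. A ball of radius $\rho$ in $\Gamma$ has at most $\Delta^{\Delta\rho+1}$ vertices.

### 2.2 Models of Balls

Let $(X,o)$ be a pointed metric space whose closed balls are compact, and fix $\Delta$.

**Definition 2.1.** An **$(r,E)$-model** of $(X,o)$ consists of

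- a $\Delta$-uniform graph $\Gamma$ with a vertex $o'$,
- a finite set of vertices $U\supseteq\overline B_{r/2}(o')$, and
- a correspondence between $\overline B_r(o)$ and $U$ which contains $(o,o')$ and has distortion at most $E$.

The **local error** $\mathrm{err}_\Delta(r)$ is the infimum of those $E$ for which an $(r,E)$-model exists.

In the notation of [9], this is twice the infimum of $a(r/2,r;X,\Gamma)$ over pointed $\Delta$-uniform graphs. Given a model, fix maps $\phi:U\to\overline B_r(o)$ and $\psi:\overline B_r(o)\to U$ which send every point to a corresponding point.

**Lemma 2.2.** *Every $(r,E)$-model has the following properties.*

(i) *$|d(\phi u,\phi u')-d_\Gamma(u,u')|\le E$ and $d(\phi\psi p,p)\le E$.*

(ii) *If $E\le r/10$ and $p,p'\in\overline B_{r/10}(o)$, then every shortest path from $\psi p$ to $\psi p'$ lies in $U$.*

(iii) *At most $\Delta^{\Delta(2\rho+E)+1}$ vertices are mapped by $\phi$ into a given ball of radius $\rho$.*

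*Proof.* Part (i) follows from the definition, and it implies (iii). In (ii), both ends are within $r/5$ of $o'$. So the path has length at most $2r/5$ and stays within $2r/5$ of $o'$. ∎

The next theorem adapts the restriction and compactness arguments of [9, Lemmas 3.12 and 3.16].

**Theorem 2.3 (Localization).**

(i) *If some correspondence between $X$ and a $\Delta$-uniform graph has distortion at most $E$, then $\mathrm{err}_\Delta(r)\le E$ for all $r\ge2E$.*

(ii) *If $\liminf_{r\to\infty}\mathrm{err}_\Delta(r)<\infty$, then $X$ is approximable.*

*Proof.* (i). Let $o'$ correspond to $o$, and let $U$ be the set of vertices which correspond to a point of $\overline B_r(o)$. Then $U$ is bounded and contains $\overline B_{r-E}(o')$. The restricted correspondence is a model.

(ii). Take $(r,E)$-models with $E$ fixed and $r\to\infty$. For each $k$, consider the subgraph spanned by the vertices at most $k$ edges away from $o'$. It has finitely many possible isomorphism types. Its edge lengths and the values of $\phi$ on it range over compact sets. A diagonal argument gives a limiting $\Delta$-uniform graph $\Gamma$ and a limiting map $\phi:\Gamma\to X$.

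A shortest path between two given vertices uses a bounded number of edges, so distances converge. Hence $\phi$ changes distances by at most $E$. Every $p\in X$ is within $E$ of $\phi\psi p$, and $\psi p$ stays at bounded distance from $o'$. So $\phi(\Gamma)$ is $E$-dense in $X$. ∎

### 2.3 A Universal Upper Bound

**Theorem 2.4.** *For every $n$ there are $\Delta$, $C$ and $r_0$ such that every complete pointed Riemannian $n$-manifold with $\mathrm{Ric}\ge-(n-1)$ satisfies $\mathrm{err}_\Delta(r)\le C\log r$ for $r\ge r_0$.*

*Proof.* Put $\rho:=\log r$. If the diameter is at most $10\rho$, a single vertex is a model. Otherwise, let $W\ni o$ be a maximal $(1/r)$-separated set. Join two points of $W$ whose distance lies in $[\rho,4\rho]$ by an edge of that length. The resulting path metric satisfies $d_W\ge d$.

If $u,u'\in W$ and $d(u,u')\ge2\rho$, cut a geodesic between them into equal pieces of length in $[3\rho/2,3\rho]$, and move the cut points to $W$. This gives $d_W(u,u')\le(1+2/r)\,d(u,u')$. Closer pairs can be joined through a point of $W$ at distance about $9\rho/2$ from $u$. So the graph is connected, and $d_W\le d+O(\rho)$ on $W\cap\overline B_{r+1}(o)$. By the Bishop-Gromov inequality, its degrees are at most $2^k$ for some $k=O(\rho)$.

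The degrees are now reduced, in the spirit of a remark in [4]. Replace each $u\in W$ by a family of binary trees of depth $k$, one for each edge at $u$. For each pair of these trees, join a leaf of one to a leaf of the other, using no leaf twice. Give all new edges length $1/\Delta$. Inside this family, any two roots are at distance exactly $\sigma:=(2k+1)/\Delta$. Choose $\Delta=\Delta(n)\ge3$ so that $\sigma\le\rho/2$. Replace each old edge of length $l$ by a path of length $l-\sigma$ between its two roots, made of edges with lengths in $[1,2]$.

The result is a $\Delta$-uniform graph $\Gamma$. For a vertex $v$, let $\pi v\in W$ be the point whose trees contain $v$, or an end of the old edge containing $v$. Each passage through a family of trees restores the length $\sigma$. Hence $d_\Gamma(v,v')=d_W(\pi v,\pi v')+O(\rho)$. Let $U:=\pi^{-1}(\overline B_{r+1}(o))$, choose $o'\in\pi^{-1}(o)$, and relate $p$ to $v$ when $d(p,\pi v)\le1$. For large $r$, this is an $(r,O(\rho))$-model. ∎

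## 3 Recoupling of Random Chains

This section contains the probabilistic part of the argument and involves no geometry.

Fix integers $N\ge2$ and $m\ge4$, and a finite set $U$. For words $\xi,\eta\in[N]^m$ and $0\le j\le m$, the $j$-th **cell** is
$$c_j:=(\eta_1,\dots,\eta_j,\xi_{j+1},\dots,\xi_m).$$
A **chain** is a sequence $V=(V_0,\dots,V_m)$ of **states** $V_j=(c_j,v_j)$, where $v_j\in U$ and the $c_j$ are the cells of a pair of words. The words can be read from the chain as $\xi=c_0$ and $\eta=c_m$. A sequence of states is a chain exactly when $c_{j-1}$ and $c_j$ agree outside the $j$-th place for every $j$.

Two random chains are **equivalent** if, for every $j$, the pair $(V_{j-1},V_j)$ has the same law in both. Note that $(\xi_i,\eta_{i'})$ is a function of $(V_{i-1},V_i)$ when $i\ge i'$. Therefore:

$$\text{In equivalent chains, each of }\ \xi,\ \ \eta,\ \ V_j\ \text{ and }\ (\xi_i,\eta_{i'})\ \text{ with } i\ge i'\ \text{ has the same law.}\tag{3.1}$$

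The law of $(\xi_j,\eta_{j+1})$ may differ, and the following theorem exploits this.

**Theorem 3.1 (Recoupling).** *Let $K\ge2$, and let $V$ be a random chain such that*

(a) *$H(V_m\mid V_0)$ and $H(V_0\mid V_m)$ are both at least $m\log N-1$;*

(b) *given $V_{j-1}$ and $\eta_j$, the state $V_j$ has at most $K$ possible values, and given $V_j$ and $\xi_j$, the state $V_{j-1}$ has at most $K$ possible values.*

*Let $R\ge K^{100}$ be an integer dividing $N$. Let $Q:[N]^2\to\mathbb R$ and $\kappa>0$ satisfy*
$$Q(a,b)+Q(a',b')-Q(a,b')-Q(a',b)\ge\kappa\quad\text{whenever } a'-a\ge N/R \text{ and } b'-b\ge N/R.\tag{3.2}$$
*Then there is a random chain $V'$, equivalent to $V$, whose words satisfy*
$$\mathbb E\sum_{j=1}^{m-1}Q(\xi'_j,\eta'_{j+1})\ \ge\ \mathbb E\sum_{j=1}^{m-1}Q(\xi_j,\eta_{j+1})+\frac{\kappa m}{8R^2}.$$

*Proof.* The first step is to show that a typical state says little about the two letters next to it. By (a), (b) and the chain rule,
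$$m\log N-1\le\sum_{j=0}^{m-1}H(V_{j+1}\mid V_0,\dots,V_j)\le\log N+\sum_{j=1}^{m-1}H(\eta_{j+1}\mid V_j,\xi_j)+m\log K,$$
$$m\log N-1\le\sum_{j=1}^{m}H(V_{j-1}\mid V_j)\le\log N+\sum_{j=1}^{m-1}H(\xi_j\mid V_j)+m\log K.$$
For $0<j<m$ and a possible value $s$ of $V_j$, put
$$D_j(s):=2\log N-H(\xi_j,\eta_{j+1}\mid V_j=s)\ge0.$$
Adding the two inequalities gives
$$\sum_{j=1}^{m-1}\mathbb E\,D_j(V_j)\le2m\log K+2\le3m\log K.\tag{3.3}$$

Divide $[N]^2$ into $R^2$ equal square boxes, indexed by $[R]^2$. Call a box *heavy* if it has probability at least $1/(4R^2)$ under the law of $(\xi_j,\eta_{j+1})$ given $V_j=s$. The heavy boxes have total probability at least $3/4$. Call $s$ *good* if three heavy boxes lie on one anti-diagonal, that is, if their indices have the same sum.

If $s$ is not good, there are at most $4R$ heavy boxes, and they cover at most a fraction $4/R$ of $[N]^2$. Hence
$$D_j(s)\ge\tfrac34\log(R/4)-\log2\ge70\log K.$$
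Together with (3.3), this yields
$$\sum_{j=1}^{m-1}\mathbb P[V_j\text{ is good}]\ge m-1-\frac{3m}{70}\ge\frac m2.\tag{3.4}$$

Next, let $\pi_{j,s}$ be the law of $(V_{j-1},V_{j+1})$ given $V_j=s$. Here $V_{j-1}$ determines $\xi_j$, and $V_{j+1}$ determines $\eta_{j+1}$. If $s$ is good, take the two outer boxes among the three. In one of them, $\xi_j$ is smaller by at least $N/R$ and $\eta_{j+1}$ is larger by at least $N/R$ than in the other. Let $\pi_1$ and $\pi_2$ be $\pi_{j,s}$ conditioned on these two boxes, and let $\mu_i,\nu_i$ be the marginals of $\pi_i$. Define
$$\pi'_{j,s}:=\pi_{j,s}+\frac1{4R^2}\big(\mu_1\otimes\nu_2+\mu_2\otimes\nu_1-\pi_1-\pi_2\big).$$
Since the boxes are heavy and disjoint, this is a probability measure. It has the same marginals as $\pi_{j,s}$. By (3.2), the mean of $Q(\xi_j,\eta_{j+1})$ is larger under it by at least $\kappa/(4R^2)$. If $s$ is not good, let $\pi'_{j,s}:=\pi_{j,s}$.

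Finally, sample $(V'_0,V'_1)$ with the law of $(V_0,V_1)$. Having sampled $V'_0,\dots,V'_j$, sample $V'_{j+1}$ from $\pi'_{j,V'_j}$ conditioned on its first coordinate being $V'_{j-1}$. By induction, all consecutive pairs have the right laws, and the law of $(V'_{j-1},V'_{j+1})$ given $V'_j=s$ is $\pi'_{j,s}$. So $V'$ is a chain equivalent to $V$, and (3.4) gives the asserted gain. ∎

## 4 The Homogeneous Example

Let $G=\mathrm{Sol}^4_1$ be $\mathbb R^4$ with the product
$$(t,x,y,z)(t',x',y',z')=(t+t',\ x+e^tx',\ y+e^{-t}y',\ z+z'+e^{-t}xy').$$
Let $o$ be the identity. The coordinate $t$ is called the **height**.

**Theorem 4.1.** *For every left-invariant Riemannian metric on $G$ and every $\Delta\ge2$, there is $c>0$ such that $\mathrm{err}_\Delta(r)\ge c\log r$ for all large $r$. In particular, $G$ is not approximable.*

The proof is given in Subsection 4.2, after two lemmas on the geometry of $G$. Throughout this section, implicit constants depend only on the metric and on $\Delta$.

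### 4.1 Almost Vertical Curves

The Lie algebra has a basis with nonzero brackets $[e_0,e_1]=e_1$, $[e_0,e_2]=-e_2$ and $[e_1,e_2]=e_3$. Some vector $e_0'=e_0+ae_1+be_2+ce_3$ is orthogonal to $e_1,e_2,e_3$. The basis $e_0',\ e_1-be_3,\ e_2-ae_3,\ e_3$ satisfies the same relations. So, after an automorphism and a rescaling, the metric is
$$dt^2+q\big(e^{-t}dx,\ e^tdy,\ dz-x\,dy\big)$$
for a positive definite quadratic form $q$. Rescaling only changes $\Delta$ and the constants. The height is now 1-Lipschitz, and the lines on which $x,y,z$ are constant are geodesics.

For $p=(t,x,y,z)$ and $p'=(t',x',y',z')$, one has
$$p^{-1}p'=\big(t'-t,\ e^{-t}(x'-x),\ e^t(y'-y),\ w(p,p')\big),\qquad w(p,p'):=z'-z-x(y'-y).$$

**Lemma 4.2.** *$d(o,(t,x,y,z))\le|t|+O(\log(2+|x|+|y|+|z|))$.*

*Proof.* Conjugation by a vertical element of length $\log(2+|s|)$ turns $(0,s,0,0)$ or $(0,0,s,0)$ into an element of bounded length. The element $(0,0,0,s)$ is the commutator of $(0,s,0,0)$ and $(0,0,1,0)$. Finally,
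$$(t,x,y,z)=(0,0,y,0)(0,x,0,0)(0,0,0,z)(t,0,0,0).\qquad∎$$

**Lemma 4.3.** *If $D\ge1$ and $d(p,p')\le t'-t+D$, then*
$$|x'-x|\le e^{t'+O(D)},\qquad|y'-y|\le e^{-t+O(D)},\qquad|w(p,p')|\le e^{O(D)}\sqrt{1+d(p,p')}.$$

*Proof.* By left invariance, assume $p=o$. Parametrize a shortest curve to $p'$ by arclength $s\in[0,S]$. Then $\int(1-\dot t)\le D$, and so
$$t(s')-t(s)\ge s'-s-D\quad\text{for } s\le s'.$$
Put $h:=\sqrt{1-\dot t^2}$. Since $h^2\le2(1-\dot t)$, one has $\int h^2\le2D$. Each of $e^{-t}\dot x$, $e^t\dot y$ and $\dot z-x\dot y$ is $O(h)$.

The bounds $s-D\le t(s)\le s$ give $|x'|=O(e^S)$ and $|y'|=O(e^D)$, and $S\le t'+D$. Also, $z'=\int(\dot z-x\dot y)+\int x\dot y$, so
$$|z'|=O\Big(\int h+\iint_{s<s'}e^{D-(s'-s)}h(s)h(s')\,ds\,ds'\Big)=O\big(\sqrt{DS}+De^D\big).\qquad∎$$

### 4.2 The Logarithmic Lower Bound

*Proof of Theorem 4.1.* Consider an $(r,E)$-model with $E\ge1$. It suffices to prove that $r\le e^{O(E)}$. Theorem 2.3(i) then gives the last assertion.

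Let $A\ge4$ be a constant to be fixed in Step 3. Until then, no implicit constant depends on $A$. Put
$$R:=\lceil e^{AE}\rceil,\qquad N:=R^5,\qquad\ell:=\log N,\qquad m:=\lfloor c_1r/\ell\rfloor,\qquad L:=m\ell,$$
where $c_1\le1/10$ is a small constant. One may assume $m\ge4$, since otherwise $r=O(AE)$. In particular, $E\le r/10$.

To the cell $c_j$ of words $\xi,\eta\in[N]^m$, attach the numbers
$$x_j:=\sum_{i>j}\xi_iN^{i-1},\qquad y_j:=\sum_{i\le j}\eta_iN^{-i}.$$
Then $x_m=y_0=0$, and
$$0\le x_0-x_j<e^{j\ell},\qquad0\le y_m-y_j<e^{-j\ell}.\tag{4.1}$$

**Step 1: A random chain.** Choose $\xi,\eta\in[N]^m$ and $k\in[N^m]$ independently and uniformly. Put $k':=k+\lfloor x_0y_m\rfloor$ and
$$P:=(0,x_0,0,k),\qquad P':=(L,0,y_m,k').$$
These points are at bounded distance from the two ends of the vertical segment $\{(t,x_0,y_m,k+x_0y_m):0\le t\le L\}$. Hence $d(P,P')\le L+O(1)$. By Lemma 4.2, both lie in $\overline B_{r/10}(o)$ if $c_1$ is small enough.

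Let $v_0:=\psi P$ and $v_m:=\psi P'$, and choose a shortest path between them by a fixed rule. By Lemma 2.2, it lies in $U$ and has length at most $L+O(E)$. For a vertex $u$ on it, the height of $\phi u$ satisfies
$$d_\Gamma(v_0,u)\ge t(\phi u)-O(E),\qquad d_\Gamma(u,v_m)\ge L-t(\phi u)-O(E).$$
So both inequalities are equalities up to $O(E)$.

For $0<j<m$, let $v_j$ be the first vertex of the path with $t(\phi v_j)\ge j\ell$. The heights of adjacent vertices differ by $O(E)$, so $t(\phi v_j)=j\ell+O(E)$ for $0\le j\le m$. This defines a random chain $V_j:=(c_j,v_j)$. With $\delta_j:=d_\Gamma(v_{j-1},v_j)-\ell$, it satisfies
$$\delta_j\le O(E)\ \text{ for every } j,\qquad\sum_{j=1}^m\delta_j\le O(E).\tag{4.2}$$

Apply Lemma 4.3 to the pairs $(P,\phi v_j)$ and $(\phi v_j,P')$, and use (4.1). This gives
$$|x(\phi v_j)-x_j|\le e^{j\ell+O(E)},\qquad|y(\phi v_j)-y_j|\le e^{-j\ell+O(E)}.$$
Define $p_j:=(j\ell,x_j,y_j,z_j)$, where $z_j$ is chosen so that $w(p_j,\phi v_j)=0$. The point $p_j$ is a function of the state $V_j$. By Lemma 4.2,
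$$d(p_j,\phi v_j)=O(E).\tag{4.3}$$

**Step 2: Equivalent chains have a small drift.** Take any random chain equivalent to $V$, and define $\delta_j$ and $p_j$ from it by the same rules. Almost surely, (4.3) and the first bound of (4.2) still hold, since they concern at most two consecutive states. The second bound of (4.2) holds in expectation. For $i<j$, the triangle inequality in $\Gamma$ gives
$$(j-i)\ell\le d(p_i,p_j)\le(j-i)\ell+\sum_{i<s\le j}\delta_s+O(E).\tag{4.4}$$

Cut $[0,m]$ into consecutive intervals. An interval starting at $i$ ends at the first $j$ with $\sum_{i<s\le j}\delta_s\ge E$, or at $m$ if there is no such $j$. On each interval the sum is at most $O(E)$. So (4.4) and Lemma 4.3 give $|w(p_i,p_j)|\le e^{O(E)}\sqrt L$ for each interval $[i,j]$.

On every interval except the last, the sum is at least $E$. On the last it is at least $-O(E)$, by (4.4). Hence the number of intervals is at most $O(1)+E^{-1}\sum_s\delta_s$, and its expectation is $O(1)$.

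Finally, (4.1) shows that for $i<j$,
$$|w(p_0,p_j)-w(p_0,p_i)-w(p_i,p_j)|=(x_0-x_i)(y_j-y_i)\le1.$$
Summing over the intervals, one obtains
$$\mathbb E\,|w(p_0,p_m)|\le e^{O(E)}\sqrt L.\tag{4.5}$$

**Step 3: The hypotheses of Theorem 3.1.** The state $V_0$ is a function of $(\xi,k)$ and determines $\xi$. The state $V_m$ is a function of $(\eta,k')$ and determines $\eta$. Therefore,
$$H(V_m\mid V_0)\ge H(\eta\mid\xi,k)=m\log N.$$
The triple $(\xi,\eta,k')$ determines $k$, and $0\le k'<2N^m$. Therefore,
$$H(V_0\mid V_m)\ge H(\xi\mid\eta,k')\ge3m\log N-\log(2N^{2m})=m\log N-\log2.$$
This proves (a).

For (b), note that $V_{j-1}$ and $\eta_j$ determine $c_j$. By (4.2), (4.4) and Lemma 4.3, one has $|w(p_{j-1},p_j)|\le e^{O(E)}\sqrt\ell$. So these data confine $z_j$ to an interval of length $e^{O(E)}\sqrt\ell$. By (4.3) and Lemma 2.2(iii), each unit interval of values of $z_j$ accounts for at most $e^{O(E)}$ vertices $v_j$. The argument in the backward direction is the same.

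So (b) holds with $K=e^{C_0E}\sqrt\ell$, where $C_0$ does not depend on $A$. Since $\ell\le10AE$, one can fix $A$ so large that $R\ge K^{100}$ for all $E\ge1$.

**Step 4: Recoupling creates a large drift.** Apply Theorem 3.1 with $Q(a,b):=ab/N^2$ and $\kappa:=R^{-2}$ to obtain $V'$. For any chain,
$$w(p_0,p_m)=z_m-z_0-\sum_{i,i'}\xi_i\eta_{i'}N^{i-1-i'}.$$
By (3.1), the terms $z_m$, $z_0$ and those with $i\ge i'$ have the same means in $V$ and $V'$. The terms with $i'=i+1$ add up to $\sum_iQ(\xi_i,\eta_{i+1})$. The remaining terms of the sum are nonnegative and add up to at most $2m/N$. So the means of $w(p_0,p_m)$ in the two chains differ by at least
$$\frac m{8R^4}-\frac{2m}{R^5}\ge\frac m{16R^4}.$$
Both chains satisfy (4.5). Hence $m/(16R^4)\le e^{O(E)}\sqrt{m\ell}$, which gives $m\le e^{O(E)}$. Thus $r\le e^{O(E)}$, as required. ∎

## 5 The Periodic Example in Dimension Three

In Section 4 the interaction between digits was stored in the coordinate $z$. In this section it is built into the lengths of the vertical geodesics, which saves one dimension.

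**Theorem 5.1.** *There is a closed three-manifold $M$ with a locally homogeneous metric $g_0$ such that every $C^\infty$-neighborhood of $g_0$ contains a metric $g$ with the following property. The universal cover of $(M,g)$ satisfies $\mathrm{err}_\Delta(r)\to\infty$ for every $\Delta$. In particular, it is not approximable.*

### 5.1 Construction of the Metric

Let Sol be $\mathbb R^3$ with the metric $g_0=dt^2+e^{-2t}dx^2+e^{2t}dy^2$. Put
$$\mu:=17+12\sqrt2,\qquad T:=2\log\mu,\qquad\Lambda:=\{(\zeta,\bar\zeta):\zeta\in\mathbb Z[\sqrt2]\},$$
where $\bar\zeta$ is the Galois conjugate. Since $\bar\mu=\mu^{-1}$, the lattice $\Lambda$ is invariant under $(x,y)\mapsto(\mu x,\mu^{-1}y)$. Let $M$ be the quotient of Sol by the translations of $(x,y)$ in $\Lambda$ and the isometry $(t,x,y)\mapsto(t+T,\mu^2x,\mu^{-2}y)$.

Consider the Cantor set
$$\mathcal C:=\Big\{\sum_{k\ge1}\omega_k\mu^{1-2k}:\ \omega_k\in\{-1,0,1\}\Big\}\subset(-\tfrac14,\tfrac14).$$
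The digits $\omega_k$ are unique and locally constant on $\mathcal C$. So there are smooth functions $D_k$, supported in $(-\frac14,\frac14)$, which are locally constant near $\mathcal C$ and equal to $\omega_k$ on $\mathcal C$. Choose $\epsilon_k>0$ such that $\epsilon_{k+1}\le\epsilon_k/10$ and $\sum_k\epsilon_kD_k$ converges in $C^\infty$.

Nonzero points of $\Lambda$ satisfy $|\zeta\bar\zeta|\ge1$, so the square $[-\frac14,\frac14]^2$ embeds in $\mathbb R^2/\Lambda$. Let $F$ be the $\Lambda$-periodic extension of $D_1(x)\sum_k\epsilon_kD_k(y)$ from this square. Then $dF=0$ on $\mathcal C\times\mathcal C$. Choose a smooth function $\chi$ supported in $(0,1)$ with integral $1$, and define
$$f(t,x,y):=\sum_{j\in\mathbb Z}\chi(t-jT)\,F(\mu^{-2j}x,\mu^{2j}y),\qquad g:=(1+f)^2g_0.$$
The function $f$ descends to $M$. Multiplying all $\epsilon_k$ by a small constant makes $f$ as small as desired in $C^\infty(M)$. From now on, $d$ is the distance of $g$ on the universal cover.

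Given binary digits $\alpha_1,\dots,\alpha_J$ and $\beta_1,\dots,\beta_J$, the associated **special line** is the vertical line over
$$x=\sum_i\alpha_i\mu^{2i-1},\qquad y=\sum_i\beta_i\mu^{1-2i}.$$
Put $\omega_i:=\alpha_i-\beta_i$ for $1\le i\le J$, and $\omega_i:=0$ otherwise. The points $(\mu^{2i-1},\mu^{1-2i})$ lie in $\Lambda$. Subtract $\alpha_i$ times this point for $i>j$, and $\beta_i$ times it for $i\le j$. This shows that
$$(\mu^{-2j}x,\ \mu^{2j}y)\equiv\Big(\sum_{k\ge1}\omega_{j+1-k}\,\mu^{1-2k},\ -\sum_{k\ge1}\omega_{j+k}\,\mu^{1-2k}\Big)\pmod\Lambda.$$
The right side lies in $\mathcal C\times\mathcal C$, and the value of $F$ there is $-\omega_j\sum_k\epsilon_k\omega_{j+k}$. So $\partial_xf=\partial_yf=0$ along a special line, and its length between the heights $0$ and $JT$ is
$$S:=JT-\sum_{i<i'}\epsilon_{i'-i}\,(\alpha_i-\beta_i)(\alpha_{i'}-\beta_{i'}).\tag{5.1}$$

**Lemma 5.2.** *If $f$ is small enough in $C^2(M)$, then every special line $\gamma$ is minimizing. Moreover, a curve between $p,p'\in\gamma$ of length at most $d(p,p')+D$ stays within distance $32D+3$ of $\gamma$.*

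*Proof.* Let $\gamma$ lie over $(x_*,y_*)$. Put $\hat x:=e^{-t}(x-x_*)$, $\hat y:=e^t(y-y_*)$, and
$$\Sigma:=\frac{\hat x^2}{1+\hat x^2}+\frac{\hat y^2}{1+\hat y^2}\in[0,2),\qquad b:=t+\frac14\log\frac{1+\hat x^2}{1+\hat y^2}.$$
In the $g_0$-orthonormal frame $\partial_t,\ e^t\partial_x,\ e^{-t}\partial_y$, the components of $db$ are
$$1-\frac\Sigma2,\qquad\frac{\hat x}{2(1+\hat x^2)},\qquad-\frac{\hat y}{2(1+\hat y^2)}.$$
Hence $|db|_{g_0}^2\le(1-\Sigma/2)^2+\Sigma/4\le1-\Sigma/4$, and so $|db|_{g_0}\le1-\Sigma/8$.

Let $f_\gamma(t):=f(t,x_*,y_*)$. There is an absolute constant $C$ such that
$$|f-f_\gamma\circ b|\le C\|f\|_{C^2}\,\Sigma.$$
This is clear where $\Sigma>1/2$. Where $\Sigma\le1/2$, one has $\hat x^2+\hat y^2\le2\Sigma$ and $|b-t|\le\Sigma/2$. There the bound follows from Taylor's formula, because $\partial_xf=\partial_yf=0$ on $\gamma$.

Thus, for small $f$, the function $B:=\int_0^b(1+f_\gamma)$ satisfies $|dB|_g\le1-\Sigma/16$. On $\gamma$, it is an arclength parameter. So every curve between $p,p'\in\gamma$ has length at least $|B(p')-B(p)|+\frac1{16}\int\Sigma\,ds$, which proves the first claim.

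A curve as in the second claim spends length at most $32D$ in the region $\Sigma>1/2$. All points outside this region are within distance $3$ of $\gamma$. ∎

### 5.2 Failure of Approximation

*Proof of Theorem 5.1.* Suppose that, for some $\Delta$ and $E\ge1$, there are $(r,E)$-models with $r$ arbitrarily large. Integers $n$ and $m$ will be chosen below, and then $r$ is taken so large that Lemma 2.2(ii) applies to all points used. Implicit constants do not depend on $n$, $m$ or $r$.

Put $J:=mn$ and $N:=2^n$. Split the digits into $m$ blocks of length $n$. Let $\xi_j\in[N]$ encode the $j$-th block of $\alpha$, with the last digit most significant. Let $\eta_j\in[N]$ encode the $j$-th block of $\beta$, with the first digit most significant. The cell $c_j$ determines the point
$$p_j:=\Big(jnT,\ \sum_{i>jn}\alpha_i\mu^{2i-1},\ \sum_{i\le jn}\beta_i\mu^{1-2i}\Big).$$
It is at bounded distance from the point of the special line at height $jnT$. By Lemma 5.2, $d(p_0,p_m)=S+O(1)$, with $S$ as in (5.1).

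Choose $\xi$ and $\eta$ independently and uniformly. Let $v_0:=\psi p_0$ and $v_m:=\psi p_m$, and choose a shortest path between them by a fixed rule. Every vertex $u$ on it satisfies
$$d(p_0,\phi u)+d(\phi u,p_m)\le S+O(E).$$
By Lemma 5.2, $\phi u$ is within $O(E)$ of the special line.

For $0<j<m$, let $v_j$ be the first vertex with $t(\phi v_j)\ge jnT$; it exists if $n$ is large compared with $E$. Then $d(\phi v_j,p_j)=O(E)$. By Lemma 2.2(iii), the cell $c_j$ leaves at most $K=e^{O(E)}$ possibilities for $v_j$. So the chain $V_j:=(c_j,v_j)$ satisfies hypothesis (b) of Theorem 3.1. It satisfies (a) because $V_0$ and $V_m$ are injective functions of $\xi$ and $\eta$ respectively.

Fix $R=2^s\ge K^{100}$, and take $n\ge s$. For $a\in[N]$, let $a^{(k)}$ be the $k$-th most significant of its $n$ binary digits. Define
$$Q(a,b):=\sum_{k,l=1}^n\epsilon_{k+l-1}\,a^{(k)}b^{(l)}.$$
Suppose $a'-a\ge N/R$. Then the digits of $a$ and $a'$ first differ at some place $k\le s$, where $a'$ has the digit $1$. If also $b'-b\ge N/R$, the same holds for $b$ and $b'$ at some place $l\le s$. The left side of (3.2) is then at least
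$$\epsilon_{k+l-1}\Big(1-\sum_{i\ge1}(i+1)10^{-i}\Big)\ge\tfrac12\,\epsilon_{2s-1}=:\kappa.$$
Note that $R$ and $\kappa$ do not depend on $n$ or $m$. Let $V'$ be the chain given by Theorem 3.1.

Expand (5.1). By (3.1), every term has the same mean in $V$ and $V'$, except possibly the terms $+\epsilon_{i'-i}\alpha_i\beta_{i'}$ in which $i'$ lies in a later block than $i$. Those from adjacent blocks add up to $\sum_jQ(\xi_j,\eta_{j+1})$. The others are nonnegative and add up to at most $m\sum_{k>n}k\epsilon_k$. Fix $n$ so large that $\sum_{k>n}k\epsilon_k\le\kappa/(16R^2)$. Then
$$\mathbb E\,S(V')\ge\mathbb E\,S(V)+\frac{\kappa m}{16R^2}.\tag{5.2}$$

On the other hand, the end vertices of $V'$ are the images under $\psi$ of its own points $p'_0$ and $p'_m$. So the triangle inequality and the equivalence of the chains give
$$\mathbb E\,S(V')-O(E)\le\mathbb E\sum_jd_\Gamma(v'_{j-1},v'_j)=\mathbb E\sum_jd_\Gamma(v_{j-1},v_j)=\mathbb E\,d_\Gamma(v_0,v_m)\le\mathbb E\,S(V)+O(E).$$
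For large $m$ this contradicts (5.2). Hence $\mathrm{err}_\Delta(r)\to\infty$, and Theorem 2.3(i) completes the proof. ∎

## 6 Consequences and Connections to Other Notions

### 6.1 Higher Dimensions

The group $G$ has cocompact lattices [13]. One of them is
$$\mathcal L:=\Big\{\big(k\log(3+2\sqrt2),\ \zeta,\ \bar\zeta,\ \tfrac12\zeta\bar\zeta+j\sqrt2\big):\ k,j\in\mathbb Z,\ \zeta\in\mathbb Z[\sqrt2]\Big\}.$$

**Corollary 6.1.** *In every dimension $\ge4$ there is a homogeneous Riemannian manifold which is not approximable. In every dimension $\ge3$ there is a closed Riemannian manifold whose universal cover is not approximable.*

*Proof.* The product of a space with a round sphere is at finite Gromov-Hausdorff distance from that space. For the first claim, take $G$ and $G\times S^k$ with $k\ge1$. For the second, take $M$, $\mathcal L\backslash G$ and $M\times S^k$ with $k\ge2$. ∎

### 6.2 Families of Closed Manifolds

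The local form of Theorem 4.1 also applies to the question in [4] about families of closed manifolds.

**Corollary 6.2.** *There are finite Riemannian covers $M_1,M_2,\dots$ of one closed locally homogeneous four-manifold such that, for every $\Delta$, there is $c>0$ with $d_{GH}(M_r,\Gamma)\ge c\log r$ for all large $r$ and all $\Delta$-uniform graphs $\Gamma$.*

*Proof.* The group $\mathcal L$ is polycyclic, and hence residually finite. So it has a subgroup $\mathcal L_r$ of finite index in which no nontrivial element moves $o$ by $4r$ or less. The ball of radius $r$ around the image of $o$ in $M_r:=\mathcal L_r\backslash G$ is isometric to $\overline B_r(o)\subset G$. By Theorem 2.3(i), every correspondence between $M_r$ and $\Gamma$ has distortion at least $\min\{r/2,\mathrm{err}_\Delta(r)\}$, where the local error is that of $G$. Now apply Theorem 4.1. ∎

### 6.3 Related Notions

The description of vertical lines by two sequences of digits is the familiar analogy between Sol and the Diestel-Leader graphs; see [8]. The exchange in Theorem 3.1 is the basic move behind cyclical monotonicity in optimal transport [12]. The mixed difference in (3.2) plays the role of the temporal distance function of an Anosov flow, which measures the failure of joint integrability of the stable and unstable foliations; see [7].

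### 6.4 Lower Dimensions

The paper does not decide whether the dimensions in Corollary 6.1 are the least possible. For closed surfaces of negative Euler characteristic, the universal cover is Gromov hyperbolic and hence approximable by [4]. So a two-dimensional periodic example would have to come from a torus or a Klein bottle. Homogeneous manifolds of dimension three are not treated here.
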